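\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\se}{\mathsf e}
\newcommand{\sd}{\mathsf d}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the homogenization theorem\\ for a viscous fluid containing small elastic particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

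\begin{document}
\maketitle

\begin{abstract}
We consider a Stokes fluid carrying a periodic array of heavy elastic particles, whose size $r_\ep$ is much smaller than the period $\ep$. Casado-D\'{\i}az and Hormigo-Molina have described its limit in terms of $\gamma=\lim r_\ep/\ep^3$: the two phases uncouple if $\gamma=0$, and otherwise the fluid obeys a Stokes system with memory. We give a shorter, self-contained proof for all $\gamma\in[0,\infty]$. After one integration in time the model is a static balance of forces, and two elementary test fields give its limit. One Hilbert space theorem supplies existence, uniqueness of the limit, the energy identities and the memory kernels.

Some points of the original statements need correction. In particular, for finite $\gamma$ the limit conserves the total volume of the particles, not the volume of each one.
\end{abstract}

\section{Introduction}

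A heavy elastic particle that has been pushed by a fluid goes on vibrating, and later pushes back. A cloud of such particles can therefore give memory to a Newtonian fluid, even when it occupies almost no volume. This paper gives a short derivation of that effect.

For fixed obstacles of size $r_\ep$ and spacing $\ep$ in $\R^3$, the critical size $r_\ep\sim\ep^3$ is known from the work of Cioranescu and Murat \cite{CM} on the Laplacian and of Allaire \cite{All} on the Stokes system. Memory terms produced by homogenization go back to Sanchez-Palencia \cite{San}. Bellieud obtained them from very small heavy inclusions, for scalar equations \cite{Bel1} and in elasticity \cite{Bel2}. Casado-D\'{\i}az \cite{Cas2} treated fluid inclusions in an elastic matrix.

The model and the results studied here are due to Casado-D\'{\i}az and Hormigo-Molina \cite{CH}. Their Theorem 5.4 gives a two-scale limit for each $\gamma=\lim r_\ep/\ep^3\in[0,\infty]$, their Theorem 5.6 gives strong convergence, and their Theorem 5.8 gives the equation with memory. We know of no other proof. Our Theorems \ref{th:main}, \ref{th:strong} and \ref{th:memory} are these three results, with the corrections described below.

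Like \cite{CH}, we integrate the pressure in time and use the unfolding method for small inclusions \cite{Cas1,CDGO}. Three observations shorten the argument.
\begin{enumerate}
\item We pass to the limit in the time-integrated equation itself, so time is only a parameter. Once a constant is removed from the pressure, the fluid stress is bounded in $L^2$ for every $\gamma$. Seen from a particle, its size is at most $C(r_\ep/\ep^3)^{1/2}$.
\item It suffices to test separately with a fixed smooth field and with a bump placed at each particle. These fields need not match each other or satisfy a flux condition. This replaces the term-by-term analysis of time-dependent two-scale test functions, and the density argument for constrained fields.
\item The $\ep$-problem, the limit problem and the cell problem are instances of one equation, solved in half a page. This replaces the two semigroup constructions of \cite{CH}. It also proves that the limit problem is well posed, and no exterior Stokes theory is needed.
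\end{enumerate}
We use no result of \cite{CH}. The extension, pressure and hidden regularity estimates that are quoted there are proved here, in the form we need.

The statements of \cite{CH} cannot be proved exactly as printed. For $\gamma<\infty$ the interface condition must contain a multiplier $c(t)$, independent of $x$, which enforces conservation of the total solid volume. The initial velocity must in general be projected onto solenoidal fields. A coefficient and a sign in the memory equation must be changed, and the terms acting on the initial data must be read as operators. Remarks \ref{re:main} and \ref{re:memory} justify these changes. The trichotomy in $\gamma$ and the appearance of memory are unaffected.

\subsection*{Organization of the paper}
Section 2 fixes notation and recalls the classical inequalities we use. Section 3 presents the model and the existence theorem. Section 4 derives the balance of forces and its uniform bounds. Section 5 contains the three homogenization theorems.

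\section{Notation}
\begin{itemize}
\item $e(u)$ is the symmetric gradient, $\R^{3\times3}_s$ the space of symmetric matrices and $\xi:\eta$ their scalar product. $Y=(-\frac12,\frac12)^3$, $B_R=B(0,R)$, and $\chi_U$ is the characteristic function of $U$.
\item Function spaces carry no exponent for vector or matrix values. $\|\cdot\|_U$ is the norm of $L^2(U)$. Constants $C$ do not depend on $\ep$.
\item $Jg(t)=\int_0^tg(s)\,ds$ and $(S*g)(t)=\int_0^tS(t-s)g(s)\,ds$.
\item $H^1_\sigma$ is the space of solenoidal fields in $H^1_0(\Om)$. Its closure in $L^2(\Om)$ is $L^2_\sigma$, and $\mathbb P$ is the orthogonal projection onto $L^2_\sigma$. Solenoidal $C_c^\infty$ fields are dense in $L^2_\sigma$, and $(L^2_\sigma)^\perp=\nabla H^1(\Om)$.
\item $D^{1,2}=\{\psi\in L^6(\R^3):\nabla\psi\in L^2(\R^3)\}$, in which $C_c^\infty(\R^3)$ is dense.
\item \emph{Korn's inequalities} \cite{OSY}. In $H^1_0$ and in $D^{1,2}$, $\|\nabla\psi\|^2\le2\|e(\psi)\|^2$. On a bounded Lipschitz open set $U$, $\|\psi\|_{H^1(U)}\le C(\|\psi\|_U+\|e(\psi)\|_U)$. The term $\|\psi\|_U$ can be dropped if $U$ is connected and $\psi$ is $L^2$-orthogonal to the rigid motions.
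\item \emph{Bogovski\u{\i}'s theorem} \cite[Theorem III.3.1]{Gal}. If $U$ is bounded, connected and Lipschitz, every $q\in L^2(U)$ of mean zero is the divergence of some $\Phi\in H^1_0(U)$ with $\|\nabla\Phi\|_U\le C\|q\|_U$. The constant is unchanged by translating or dilating $U$.
\end{itemize}

\section{Problem setting}

Let $\Om\subset\R^3$ be bounded, connected and Lipschitz. Let $\cO$ be a nonempty Lipschitz open set with $\overline\cO\subset Y$ and $Y'=Y\setminus\overline\cO$ connected, and put $\cO'=\R^3\setminus\overline\cO$. We write $r=r_\ep$ and $\gamma_\ep=r/\ep^3$, assume $r/\ep\to0$, and take $\ep$ small. The index $k$ always runs over the $k\in\mathbb Z^3$ with $\ep(k+Y)\subset\Om$. The solid and the fluid occupy
\[
\Om^s_\ep=\bigcup_k(\ep k+r\cO),\qquad \Om^l_\ep=\Om\setminus\overline{\Om^s_\ep},
\]
and $\chi_\ep=\chi_{\Om^l_\ep}$. Given $\rho^s,\rho^l,\mu>0$ and a symmetric positive definite map $A$ on $\R^{3\times3}_s$, the model is, for $0<t<T$,
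\begin{equation}\label{Pe}
\begin{cases}
\frac{\ep^3}{r^3}\rho^s\partial^2_{tt}u_\ep-\frac{\ep^3}{r}\dv Ae(u_\ep)=f_\ep&\text{in }\Om^s_\ep,\\[2pt]
\rho^l\partial_tv_\ep-2\mu\dv e(v_\ep)+\nabla p_\ep=f_\ep,\quad\dv v_\ep=0&\text{in }\Om^l_\ep,\\[2pt]
\partial_tu_\ep=v_\ep,\quad\frac{\ep^3}{r}Ae(u_\ep)\nu=(2\mu e(v_\ep)-p_\ep I)\nu&\text{on }\partial\Om^s_\ep,\\[2pt]
v_\ep=0&\text{on }\partial\Om,\\[2pt]
(u_\ep,\partial_tu_\ep,v_\ep)=(u^0_\ep,u^1_\ep,v^0_\ep)&\text{at }t=0.
\end{cases}
\end{equation}
Here $f_\ep\in L^1(0,T;L^2(\Om))$, $u^0_\ep\in H^1(\Om^s_\ep)$ and $u^1_\ep\in L^2(\Om^s_\ep)$. The field $v^0_\ep\in L^2(\Om^l_\ep)$, extended by zero, is solenoidal in $\Om^l_\ep$ and tangent to $\partial\Om$. That is,
\begin{equation}\label{v0}
\int_\Om v^0_\ep\cdot\nabla q\,dx=0\quad\text{for all $q\in H^1(\Om)$ vanishing in $\Om^s_\ep$.}
\end{equation}

In the next theorem $U$ is a displacement, $w$ a velocity and $\sigma$ a strain. Following Arendt and ter Elst \cite{AE}, we do not require $j$ to be injective. This will accommodate the flow around a particle, which has no inertia in the limit.

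\begin{theorem}[Existence and uniqueness]\label{th:abs}
Let $V,H,X,Z$ be real Hilbert spaces. Let $j:V\to H$, $\se:V\to X$, $\sd:V\to Z$ be linear maps such that $\ker j\subset\ker\se$ and $(|j\Phi|^2+|\se\Phi|^2+|\sd\Phi|^2)^{1/2}$ is an equivalent norm on $V$. Let $\Pi$ be the orthogonal projection onto $\overline{jV}$. For $w^0\in H$, $\sigma^0\in X$ and $g\in L^1(0,T;H)$, there is exactly one $(U,w)\in L^2(0,T;V\times H)$ such that $jU=Jw$ and, with $\sigma=\sigma^0+\se U$,
\begin{equation}\label{abs}
(w-w^0-Jg,j\Phi)+(J\sigma,\se\Phi)+(\sd U,\sd\Phi)=0\quad\text{for all $\Phi\in V$, a.e.\ in $(0,T)$.}
\end{equation}
It is continuous in time, $U(0)=0$, $\sd U\in H^1(0,T;Z)$, and $z=(w,\sigma)$ satisfies
\begin{gather}
\tfrac12|z(t)|^2+\int_0^t|(\sd U)'|^2ds=\tfrac12|z(0)|^2+\int_0^t(g,w)\,ds,\label{energy}\\
z(t)=G(t)(\Pi w^0,\sigma^0)+\int_0^tG(t-s)(\Pi g(s),0)\,ds,\label{duh}
\end{gather}
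where $G$ is a contraction semigroup on $\overline{jV}\times X$.
\end{theorem}

\begin{proof}
For zero data, the classical choice $\Phi=U(t)$ gives $\frac12\frac d{dt}(|Jw|^2+|J\sigma|^2)+|\sd U|^2=0$. Hence $U=0$, which proves uniqueness.

For existence we may project the data and assume $\Pi=I$. Set $\cA(j\Psi,\sigma)=(h,-\se\Psi)$ whenever $\Psi\in V$, $\sigma\in X$ and $h\in H$ satisfy
\[
(h,j\Phi)=(\sigma,\se\Phi)+(\sd\Psi,\sd\Phi)\quad\text{for all }\Phi\in V.
\]
If $(j\Psi,\sigma)=0$, then $\se\Psi=0$, and $\Phi=\Psi$ gives $\sd\Psi=0$; so $\Psi=0$ and $h=0$. Thus $\cA$ is well defined. The same choice of $\Phi$ gives
\begin{equation}\label{mono}
(\cA z,z)=|\sd\Psi|^2\quad\text{for }z=(j\Psi,\sigma)\in D(\cA).
\end{equation}
In particular the graph norm of $z$ controls $\|\Psi\|_V$. The equation $z+\cA z=(z_1,z_2)$ amounts to $\sigma=z_2+\se\Psi$ and
\[
(j\Psi,j\Phi)+(\se\Psi,\se\Phi)+(\sd\Psi,\sd\Phi)=(z_1,j\Phi)-(z_2,\se\Phi)\quad\text{for all }\Phi\in V,
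\]
which the Riesz theorem solves. So $\cA$ is maximal monotone.

By the Hille--Yosida theorem \cite[Chapter 7]{Bre}, $D(\cA)$ is dense and $-\cA$ generates a contraction semigroup $G$. Moreover, for $(w^0,\sigma^0)\in D(\cA)$ and $g\in C^1$, formula \eqref{duh} gives a $C^1$ solution $z=(j\Psi,\sigma)$ of $z'+\cA z=(g,0)$, continuous in $D(\cA)$. Then $U=J\Psi$ satisfies \eqref{abs}, and \eqref{mono} gives \eqref{energy}. That identity bounds $\sup|z|+\|(\sd U)'\|_{L^2}$ by $C(|z(0)|+\|g\|_{L^1})$, so everything extends to general data by density.
\end{proof}

For \eqref{Pe}, take $V=\{\Phi\in H^1_0(\Om):\dv\Phi=0\text{ in }\Om^l_\ep\}$. Let $H=L^2(\Om)$, weighted by the density $\rho_\ep$ of the two phases, and $X=L^2(\Om^s_\ep;\R^{3\times3}_s)$, weighted by $\ep^3A/r$. Put
\[
j\Phi=\Phi,\quad\se\Phi=e(\Phi)|_{\Om^s_\ep},\quad\sd\Phi=\sqrt{2\mu}\,e(\Phi)|_{\Om^l_\ep},\quad w^0=u^1_\ep\chi_{\Om^s_\ep}+v^0_\ep,\quad\sigma^0=e(u^0_\ep),\quad g=f_\ep/\rho_\ep.
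\]
Korn's inequality gives the equivalence of norms. Let $(U_\ep,w_\ep)$ be the solution, and set $u_\ep=u^0_\ep+U_\ep$ in the solid and $v_\ep=w_\ep$ in the fluid. Then \eqref{abs} is the weak form of \eqref{Pe}, integrated over $(0,t)$.

The map $\dv:H^1_0(\Om)\to L^2(\Om^l_\ep)$ has kernel $V$. It is onto by Bogovski\u{\i}'s theorem, since any function can be extended to the solid so as to have mean zero. Hence there is a unique $P_\ep\in C([0,T];L^2(\Om^l_\ep))$ such that
\begin{equation}\label{press}
\text{the left side of \eqref{abs} equals }\int_{\Om^l_\ep}P_\ep\dv\Phi\,dx\quad\text{for all }\Phi\in H^1_0(\Om).
\end{equation}
The pressure is $p_\ep=\partial_tP_\ep$. For the same reason, every field $L^2$-orthogonal to $V$ is one of the gradients in \eqref{v0}. So $\Pi w^0=w^0$, and the initial conditions hold.

\section{A priori estimates}

For a function $\Phi$ on $\Om$, or on one phase, set
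\[
\hat\Phi(x,y)=\Phi(\ep k+ry)\quad\text{for }x\in\ep(k+Y),\ y\in Y_\ep:=(\ep/r)Y.
\]
Let $M_\ep\Phi(x)$ be the mean of $\Phi$ on the cell containing $x$. Both functions are taken to be zero where undefined, and $y$-derivatives are computed before this extension. The maps $M_\ep$ are orthogonal projections of $L^2(\Om)$ which converge strongly to $I$. For $\omega\subset Y_\ep$,
\begin{equation}\label{scale}
\int_{\Om\times\omega}\hat\Phi\,dx\,dy=\frac{\ep^3}{r^3}\sum_k\int_{\ep k+r\omega}\Phi\,dx,\qquad\nabla_y\hat\Phi=r\,\widehat{\nabla\Phi}.
\end{equation}
The Sobolev--Poincar\'e inequality in a cube is dilation invariant. So for $\Phi\in H^1(\Om)$,
\begin{equation}\label{cap}
\int_\Om\Big(\|\hat\Phi-M_\ep\Phi\|^2_{L^6(Y_\ep)}+\|\nabla_y\hat\Phi\|^2_{Y_\ep}\Big)dx\le\frac C{\gamma_\ep}\|\nabla\Phi\|^2_\Om.
\end{equation}
In particular,
\begin{equation}\label{cap2}
\|\hat\Phi\|_{L^2(\Om;H^1(Y))}\le C(1+\gamma_\ep^{-1/2})\|\nabla\Phi\|_\Om\quad\text{for }\Phi\in H^1_0(\Om).
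\end{equation}

We extend $v_\ep$ to the solid by the usual construction \cite{OSY}. Given $\psi\in H^1(Y')$, subtract its $L^2$-projection on the rigid motions, apply a fixed bounded linear extension to $H^1(Y)$, and add the rigid motion back. By Korn's inequality the result $E\psi$ satisfies
\begin{equation}\label{ext}
\|e(E\psi)\|_Y\le C\|e(\psi)\|_{Y'}.
\end{equation}
This bound is dilation invariant. Apply $E$ to $U_\ep|_{\Om^l_\ep}$ in each cube $\ep k+rY$ and differentiate in time. We obtain an extension $v_\ep\in L^2(0,T;H^1_0(\Om))$ with $\|\nabla v_\ep\|_\Om\le C\|e(v_\ep)\|_{\Om^l_\ep}$.

Let $\bar P_\ep(t)$ be the mean of $P_\ep(t)$ on $\Om^l_\ep$, and define
\begin{gather*}
\pi_\ep=\chi_\ep(P_\ep-\bar P_\ep),\qquad\zeta_\ep=-r\gamma_\ep\bar P_\ep,\\
\Sigma_\ep=2\mu\chi_\ep e(Jv_\ep)-\pi_\ep I,\qquad F_\ep=\rho^l(\chi_\ep v_\ep-v^0_\ep)-Jf_\ep.
\end{gather*}
Since $\int_\Om\dv\Phi=0$, \eqref{scale} turns \eqref{press} into the following \emph{balance of forces}, valid for all $t$ and all $\Phi\in H^1_0(\Om)$:
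\begin{equation}\label{bal}
\int_{\Om\times\cO}\Big(\rho^s(\partial_t\hat u_\ep-\hat u^1_\ep)\cdot\hat\Phi+\big(Ae_y(J\hat u_\ep)-\zeta_\ep I\big):e_y(\hat\Phi)\Big)+\int_\Om\big(F_\ep\cdot\Phi+\Sigma_\ep:e(\Phi)\big)=0.
\end{equation}

\begin{proposition}\label{pr:est}
Suppose that $f_\ep$, $\hat u^0_\ep$, $\hat u^1_\ep$, $v^0_\ep$ are bounded in $L^1(0,T;L^2(\Om))$, $L^2(\Om;H^1(\cO))$, $L^2(\Om\times\cO)$, $L^2(\Om)$ respectively. Then, for all $t\in[0,T]$,
\begin{gather}
\|\partial_t\hat u_\ep\|_{\Om\times\cO}+\|\hat u_\ep\|_{L^2(\Om;H^1(\cO))}+\|v_\ep\|_{\Om^l_\ep}+\|\nabla v_\ep\|_{(0,T)\times\Om}\le C,\label{est1}\\
\|\pi_\ep\|_\Om\le C,\qquad|\zeta_\ep|\le C(1+\sqrt{\gamma_\ep}).\label{est2}
\end{gather}
In particular $F_\ep$ and $\Sigma_\ep$ are bounded in $L^\infty(0,T;L^2(\Om))$.
\end{proposition}

\begin{proof}
By \eqref{scale}, the quantity $|z|^2$ in \eqref{energy} is
\[
\rho^l\|v_\ep\|^2_{\Om^l_\ep}+\rho^s\|\partial_t\hat u_\ep\|^2_{\Om\times\cO}+\int_{\Om\times\cO}Ae_y(\hat u_\ep):e_y(\hat u_\ep).
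\]
Also $|g|\le C\|f_\ep\|_\Om$. So \eqref{energy} and Korn's inequality give \eqref{est1}.

Fix $t$ and choose $\Phi\in H^1_0(\Om)$ with $\dv\Phi=\pi_\ep$ and $\|\nabla\Phi\|_\Om\le C\|\pi_\ep\|_\Om$. As $\dv\Phi=0$ in the solid, \eqref{bal} gives
\begin{equation}\label{pi}
\|\pi_\ep\|^2_\Om\le C\big(\|\hat\Phi\|_{L^2(\Om;H^1(\cO))}+\|\nabla\Phi\|_\Om\big).
\end{equation}
If $\gamma_\ep\ge1$, then \eqref{cap2} bounds $\pi_\ep$. If $\gamma_\ep<1$, we first make $\Phi$ vanish in the solid, as Tartar \cite[Appendix]{San} and Allaire \cite{All} do. Fix $\eta\in C_c^\infty(Y)$ equal to $1$ near $\overline\cO$, and let $\eta_\ep=\sum_k\eta((x-\ep k)/r)$. By \eqref{scale} and \eqref{cap2},
\[
\|\nabla(\eta_\ep\Phi)\|_\Om=\sqrt{\gamma_\ep}\,\|\nabla_y(\eta\hat\Phi)\|_{\Om\times Y}\le C\|\nabla\Phi\|_\Om.
\]
The function $\dv(\eta_\ep\Phi)$ vanishes in the solid, so it has mean zero on each $\ep k+rY'$. Write it there as $\dv\Phi_k$, with $\Phi_k\in H^1_0(\ep k+rY')$ given by Bogovski\u{\i}'s theorem. The field $(1-\eta_\ep)\Phi+\sum_k\Phi_k$ has divergence $\pi_\ep$, vanishes in the solid, and has gradient of norm at most $C\|\pi_\ep\|_\Om$. Using it in \eqref{pi} bounds $\pi_\ep$.

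Finally, take $\Phi=\sum_k\psi((x-\ep k)/r)$ in \eqref{bal}, with $\psi(y)=\eta(y)y$. Since $\dv\psi=3$ in $\cO$ and $\|\nabla\Phi\|_\Om\le C\sqrt{\gamma_\ep}$, this bounds $\zeta_\ep$.
\end{proof}

\section{The homogenization results}

From now on we assume that $\gamma_\ep\to\gamma\in[0,\infty]$ and that
\begin{equation}\label{data}
\begin{aligned}
&f_\ep\wto f\ \text{ in }L^1(0,T;L^2(\Om)),&\quad&v^0_\ep\wto v^0\ \text{ in }L^2(\Om),\\
&\hat u^0_\ep\wto\hat u^0\ \text{ in }L^2(\Om;H^1(\cO)),&&\hat u^1_\ep\wto\hat u^1\ \text{ in }L^2(\Om\times\cO).
\end{aligned}
\end{equation}

\begin{theorem}\label{th:main}
For the whole sequence,
\begin{equation}\label{conv}
\begin{gathered}
\hat u_\ep\wsto\hat u\ \text{ in }W^{1,\infty}(0,T;L^2(\Om\times\cO))\cap L^\infty(0,T;L^2(\Om;H^1(\cO))),\\
v_\ep\wto v\ \text{ in }L^2(0,T;H^1_0(\Om)),\qquad\pi_\ep\wsto P\ \text{ in }L^\infty(0,T;L^2(\Om)).
\end{gathered}
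\end{equation}
In particular $\partial_t\pi_\ep$, which is $p_\ep$ minus its mean and extended by zero, tends to $p=\partial_tP$, and its gradient tends to $\nabla p$ weakly-$*$ in $W^{-1,\infty}(0,T;H^{-1}(\Om))$. The limit is the unique solution of
\begin{equation}\label{lim}
\begin{cases}
\rho^s\partial^2_{tt}\int_\cO\hat u\,dy+\rho^l\partial_tv-2\mu\dv e(v)+\nabla p=f,\quad\dv v=0&\text{in }\Om,\\
\rho^s\partial^2_{tt}\hat u-\dv_yAe_y(\hat u)=0&\text{in }\Om\times\cO,\\
v=0&\text{on }\partial\Om,\\
(\hat u,\partial_t\hat u,v)=(\hat u^0,\hat u^1,\mathbb Pv^0)&\text{at }t=0,
\end{cases}
\end{equation}
together with the constraint
\begin{equation}\label{flux}
\int_{\Om\times\cO}\dv_y(\hat u-\hat u^0)\,dx\,dy=0
\end{equation}
and the following interface conditions, in which $c=c(t)$ is an unknown multiplier.
\begin{itemize}
\item If $\gamma=0$, then $Ae_y(\hat u)\nu=c\nu$ on $\Om\times\partial\cO$. The first term of \eqref{lim} vanishes, so $(v,p)$ solves the Stokes system.
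\item If $\gamma=\infty$, then $\partial_t\hat u=v$ on $\Om\times\partial\cO$.
\item If $0<\gamma<\infty$, then
\begin{equation}\label{outer}
\begin{cases}
-2\mu\dv_ye_y(\hat v)+\nabla_y\hat p=0,\quad\dv_y\hat v=0&\text{in }\Om\times\cO',\\
\partial_t\hat u=\hat v,\quad Ae_y(\hat u)\nu=\gamma(2\mu e_y(\hat v)-\hat pI)\nu+c\nu&\text{on }\Om\times\partial\cO.
\end{cases}
\end{equation}
Here $\hat v-v\in L^2((0,T)\times\Om;D^{1,2})$, $\hat p=\partial_t\hat P$, and for every $R$
\[
\hat v_\ep\wto\hat v\ \text{ in }L^2((0,T)\times\Om;H^1(B_R)),\qquad r\hat\pi_\ep\wsto\hat P\ \text{ in }L^\infty(0,T;L^2(\Om\times\cO')).
\]
\end{itemize}
\end{theorem}

Like \eqref{Pe}, this system is understood after one integration in time. Thus $\hat u(0)=\hat u^0$, the condition $\partial_t\hat u=\hat v$ means $\hat u-\hat u^0=J\hat v$ (likewise with $v$), $P$ has mean zero, and $c=\zeta'$ with $\zeta\in L^\infty(0,T)$. The equations of motion and the traction conditions mean
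\begin{gather}
\rho^s\int_\cO(\partial_t\hat u-\hat u^1)\,dy+\rho^l(v-v^0)-2\mu\dv e(Jv)+\nabla P=Jf\quad\text{in }H^{-1}(\Om),\label{macro}\\
\int_\cO\Big(\rho^s(\partial_t\hat u-\hat u^1)\cdot\psi+\big(Ae_y(J\hat u)-\zeta I\big):e(\psi)\Big)+\gamma\int_{\cO'}\big(2\mu e_y(J\hat v)-\hat PI\big):e(\psi)=0,\label{micro}
\end{gather}
for a.e.\ $t$ and a.e.\ $(t,x)$ respectively. The field $\psi$ ranges over $H^1(\cO)$ if $\gamma=0$, over $D^{1,2}$ if $0<\gamma<\infty$, and over $H^1_0(\cO)$ if $\gamma=\infty$. The integral on $\cO'$ is present only for $0<\gamma<\infty$, and $\zeta=0$ for $\gamma=\infty$.

\begin{proof}
\emph{Step 1: compactness.} By Proposition \ref{pr:est}, a subsequence satisfies \eqref{conv}, and also $\zeta_\ep\wsto\zeta$ if $\gamma<\infty$. Since $|\Om^s_\ep|\to0$, we have $\dv v=0$ and
\[
F_\ep\wsto\rho^l(v-v^0)-Jf,\qquad\Sigma_\ep\wsto2\mu e(Jv)-PI\qquad\text{in }L^\infty(0,T;L^2(\Om)).
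\]
Constraint \eqref{flux} holds already for $\hat u_\ep-\hat u^0_\ep$, because $\int_{\Om^s_\ep}\dv U_\ep=\int_\Om\dv U_\ep=0$.

Let $\gamma>0$. Since $M_\ep v_\ep\wto v$, inequality \eqref{cap} gives a further subsequence with $\hat v_\ep\wto\hat v$ on every ball. By lower semicontinuity it also gives $\hat v-v\in L^2((0,T)\times\Om;D^{1,2})$, with $\hat v=v$ if $\gamma=\infty$. The relations $\dv_y\hat v_\ep=0$ outside $\cO$ and $\hat u_\ep-\hat u^0_\ep=J\hat v_\ep$ on $\partial\cO$ pass to the limit. Inside $\cO$ we get $\hat v=E(\hat v|_{Y'})$. Lastly, \eqref{scale} gives $\|r\hat\pi_\ep\|_{\Om\times\cO'}\le\gamma_\ep^{-1/2}\|\pi_\ep\|_\Om$, so we may assume $r\hat\pi_\ep\wsto\hat P$.

\smallskip
\emph{Step 2: two test fields.} We pass to the limit in \eqref{bal}, weakly-$*$ in $L^\infty(0,T)$. First take $\Phi=\varphi\in C_c^\infty(\Om)$. Then $\hat\Phi\to\varphi(x)$ uniformly on $\Om\times\cO$, and $|\nabla_y\hat\Phi|\le Cr$ there. Since $r|\zeta_\ep|\le C(r+(r/\ep)^{3/2})\to0$, the limit of \eqref{bal} is \eqref{macro}.

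Next take $\theta\in C_c(\Om)$ scalar and $\psi\in C_c^\infty(\R^3)$, with $\psi$ supported in $\cO$ if $\gamma=\infty$. Let
\[
\Phi(x)=\sum_k(M_\ep\theta)(\ep k)\,\psi\Big(\frac{x-\ep k}r\Big),\qquad\text{so that}\quad\hat\Phi=(M_\ep\theta)(x)\,\psi(y).
\]
The integral on $\Om\times\cO$ converges, since $M_\ep\theta\to\theta$; for $\gamma=\infty$ the term in $\zeta_\ep$ is zero. The term in $F_\ep$ tends to zero, since $\|\Phi\|_\Om\le C(r/\ep)^{3/2}$. For the remaining term, \eqref{scale} gives
\[
\int_\Om\Sigma_\ep:e(\Phi)=\int_{\Om\times\cO'}(M_\ep\theta)\,r\gamma_\ep\hat\Sigma_\ep:e(\psi),\qquad\|r\gamma_\ep\hat\Sigma_\ep\|_{\Om\times\cO'}\le\sqrt{\gamma_\ep}\,\|\Sigma_\ep\|_\Om.
\]
This term tends to zero if $\gamma=0$, and is zero if $\gamma=\infty$. Otherwise we use $r\hat\Sigma_\ep=2\mu e_y(J\hat v_\ep)-r\hat\pi_\ep I$ and Step 1. As $\theta$ is arbitrary, we obtain \eqref{micro} for a countable dense set of $\psi$, hence for all $\psi$. For $\gamma=0$, constant $\psi$ give $\int_\cO(\partial_t\hat u-\hat u^1)\,dy=0$, so the equations uncouple.

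\smallskip
\emph{Step 3: uniqueness.} Let $W=H^1(\cO)$ if $\gamma=0$ and $W=H^1_0(\cO)$ if $\gamma=\infty$, with $\sd_\gamma=0$ in both cases. If $0<\gamma<\infty$, let
\[
W=\{\psi\in D^{1,2}:\dv\psi=0\text{ in }\cO'\},\qquad\sd_\gamma\psi=\sqrt{2\mu\gamma}\,e(\psi)|_{\cO'}.
\]
Take $H=L^2(\Om)\times L^2(\Om\times\cO)$ with weights $\rho^l,\rho^s$, take $X=L^2(\Om\times\cO;\R^{3\times3}_s)$ with weight $A$, and put
\begin{gather*}
V=\Big\{(\varphi,\psi)\in H^1_\sigma\times L^2(\Om;W):\int_{\Om\times\cO}\dv_y\psi=0\Big\},\\
j(\varphi,\psi)=(\varphi,\varphi+\psi|_\cO),\qquad\se(\varphi,\psi)=e_y(\psi)|_\cO,\qquad\sd(\varphi,\psi)=(\sqrt{2\mu}\,e(\varphi),\sd_\gamma\psi).
\end{gather*}
By Korn's inequalities Theorem \ref{th:abs} applies. Since $H^1_0(\cO)\subset W$, we have $\overline{jV}=L^2_\sigma\times L^2(\Om\times\cO)$.

Given any solution of the limit system, put $\Psi=\hat u-\hat u^0-Jv$ in $\cO$ and, if $0<\gamma<\infty$, $\Psi=J(\hat v-v)$ in $\cO'$. The kinematic conditions and \eqref{flux} say that $U=(Jv,\Psi)$ takes values in $V$. For $(\varphi,\psi)\in V$, test \eqref{macro} with $\varphi$ and add the integral over $\Om$ of \eqref{micro}. The multipliers $P,\hat P,\zeta$ disappear, and what remains is \eqref{abs} with
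\[
w=(v,\partial_t\hat u),\qquad w^0=(v^0,\hat u^1),\qquad\sigma^0=e_y(\hat u^0),\qquad g=(f/\rho^l,0).
\]
So $v$, $\hat u$ and $\hat v$ are unique, $w$ is continuous in time, and $w(0)=(\mathbb Pv^0,\hat u^1)$.

Equation \eqref{macro} now determines $P$. For $\gamma<\infty$, \eqref{micro} determines the $y$-gradient of $\zeta\chi_\cO+\gamma\hat P\chi_{\cO'}$, the second term being absent if $\gamma=0$. This function lies in $L^2(\R^3)$, so it is itself determined. Hence the whole sequence converges.
\end{proof}

\begin{remark}[Comparison with Theorem 5.4 of \cite{CH}]\label{re:main}\leavevmode

(a) For $0<\gamma<\infty$, \cite{CH} has no term $c\nu$. It cannot be omitted. Choose $B\in\R^{3\times3}_s$ with $AB=I$. Then
\[
u_\ep=B(x-\ep k)/r\ \text{ in }\ep k+r\cO,\qquad v_\ep=0,\qquad p_\ep=-\ep^3/r^2
\]
is an exact solution of \eqref{Pe} with $f_\ep=0$. Its limit has $\hat u=By$ and $\hat v=0$. So the square integrable pressure $\hat p$ is zero, and \eqref{outer} forces $c=1$.

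(b) For $\gamma=0$, \cite{CH} imposes zero flux through $\partial\cO$ for each $x$, with a multiplier $c(t,x)$. To see that this fails, take $\hat u^1=\theta(x)y$ with $\theta\not\equiv0$ and $\int_\Om\theta=0$, and all other data zero. By uniqueness $\hat u=\theta(x)u(t,y)$, where $u$ is the traction-free vibration with data $(0,y)$. These data lie in the domain of the generator, so $\partial_tu$ is continuous in $H^1(\cO)$. The flux $\int_{\partial\cO}\partial_t\hat u\cdot\nu$ therefore tends to $3|\cO|\theta(x)$ as $t\to0$.

(c) In \cite{CH} it is asserted that $v^0$ is solenoidal. This is true if $\gamma=0$, or if $\gamma<\infty$ and $v^0_\ep$ converges strongly. Indeed, use $(1-\eta_\ep)q$ in \eqref{v0}, with $q\in C^\infty(\overline\Om)$: the field $\nabla(\eta_\ep q)$ has norm $O(\sqrt{\gamma_\ep})$ and support of vanishing measure, so $v^0\in L^2_\sigma$.

For $\gamma=\infty$, however, every $v^0\in L^2(\Om)$ is a strong limit of admissible data. Let $\nabla q_\ep$ be its orthogonal projection on the gradients in \eqref{v0}, and put $v^0_\ep=\chi_\ep(v^0-\nabla q_\ep)$. By \eqref{cap}, $M_\ep q_\ep\to0$. Poincar\'e's inequality in each cell then gives $\nabla q_\ep\wto0$, and so $\|\nabla q_\ep\|^2_\Om=\int_\Om v^0\cdot\nabla q_\ep\to0$.

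(d) The statement in \cite{CH} omits the factor $r$ in the microscopic pressure, and puts its gradient in $L^2$. We use the factor and the space that appear in the proof there. The regularity $v\in W^{1,\infty}(0,T;L^2(\Om))$ stated there fails already for the Stokes system with $L^2$ data; we have $v\in C([0,T];L^2(\Om))$.
\end{remark}

We turn to strong convergence. If $\gamma\in\{0,\infty\}$, let $N_\ep=\emptyset$. Otherwise let $N_\ep=\bigcup_k(\ep k+B_{R_\ep})$, where $R_\ep/r\to\infty$ and $R_\ep/\ep\to0$ (the second ratio is printed inverted in \cite{CH}).

\begin{theorem}\label{th:strong}
Suppose that the convergences \eqref{data} are strong and, if $\gamma=\infty$, that $v^0\in L^2_\sigma$. Then
\begin{gather*}
\sup_{0\le t\le T}\Big(\|\partial_t(\hat u_\ep-\hat u)\|_{\Om\times\cO}+\|e_y(\hat u_\ep-\hat u)\|_{\Om\times\cO}+\|v_\ep-v\|_{\Om^l_\ep}\Big)\to0,\\
\|e(v_\ep-v)\|_{(0,T)\times(\Om^l_\ep\setminus N_\ep)}\to0.
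\end{gather*}
If $0<\gamma<\infty$, also $\|e_y(\hat v_\ep-\hat v)\|_{(0,T)\times\Om\times B_{R_\ep/r}}\to0$.
\end{theorem}

The condition on $v^0$ is necessary, as the first conclusion at $t=0$ shows.

\begin{proof}
By Remark \ref{re:main}(c), $v^0\in L^2_\sigma$ in all cases. In the spaces of Step 3, let
\[
z_\ep=\big(\chi_\ep v_\ep,\partial_t\hat u_\ep,e_y(\hat u_\ep)\big),\qquad d_\ep=\sqrt{2\mu}\,\big(\chi_{\Om^l_\ep\setminus N_\ep}e(v_\ep),\ \sqrt{\gamma_\ep}\,\chi_{B_{R_\ep/r}\setminus\cO}\,e_y(\hat v_\ep)\big),
\]
omitting the last entry if $N_\ep=\emptyset$. Let $z=(v,\partial_t\hat u,e_y(\hat u))$ and $d=(\sd U)'$. Then $|d_\ep|^2=2\mu\|e(v_\ep)\|^2_{\Om^l_\ep}$, and $d_\ep\wto d$ because $|N_\ep|\to0$.

Let $t_\ep\to t$. Use the test fields of Step 2 with $\varphi$ solenoidal and $\psi$ supported in $\cO$. Then \eqref{bal} contains no pressure, and expresses the momenta through the data and time integrals of weakly convergent sequences. We can thus pass to the limit at time $t_\ep$, which gives $\partial_t\hat u_\ep(t_\ep)\wto\partial_t\hat u(t)$ and $\mathbb P(\chi_\ep v_\ep(t_\ep))\wto v(t)$. Also $\hat u_\ep(t_\ep)\wto\hat u(t)$ in $L^2(\Om;H^1(\cO))$, by \eqref{conv}. Hence $(z_\ep(t_\ep),z(t))\to|z(t)|^2$.

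The right side of \eqref{energy} for the $\ep$-problem at time $t_\ep$ tends to that of the limit problem at time $t$, since the data converge strongly and $w_\ep\wsto v$ in $L^\infty(0,T;L^2(\Om))$. Expanding the squares, we obtain
\[
\tfrac12|z_\ep(t_\ep)-z(t)|^2+\int_0^{t_\ep}|d_\ep-d|^2ds\to0.
\]
As $z$ is continuous and $t_\ep$ is arbitrary, $z_\ep\to z$ uniformly. Taking $t_\ep=T$ gives $d_\ep\to d$. The convergence of $e_y(\hat v_\ep)$ inside $\cO$ follows from \eqref{ext}.
\end{proof}

It remains to eliminate the microscopic unknowns.

\begin{theorem}\label{th:memory}
Let $\gamma\in(0,\infty]$. There are continuous linear maps $\cR$ on $H^1(\cO)$ and $\cS$ on $L^2(\cO)$, with values in $L^2_{\rm loc}([0,\infty);\R^3)$ and independent of the data, which have the following properties. Let $S(t)$ be the matrix such that $S(t)\xi=(\cS\xi)(t)$ for constant fields $\xi$.
\begin{itemize}
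\item[(i)] $(v,\nabla p)$ is the unique solution, with $v\in L^2(0,T;H^1_\sigma)$ and in the integrated sense of \eqref{macro}, of
\begin{equation}\label{mem}
\partial_t(\rho^lv-S*v)+\cR\hat u^0+\cS\hat u^1+h(t)-2\mu\dv e(v)+\nabla p=f,\qquad v(0)=\mathbb Pv^0.
\end{equation}
The vector $h(t)$ depends only on the means of $\hat u^0,\hat u^1$ over $x\in\Om$. It vanishes if these means vanish or if $\gamma=\infty$. Being the gradient of $h(t)\cdot x$, it never affects $v$.
\item[(ii)] Let $b\in H^1(0,T;\R^3)$, $u^0\in H^1(\cO)$, $u^1\in L^2(\cO)$, and $m=\rho^s\int_\cO u^1+J(\cR u^0+\cS u^1)-S*b$. Then
\begin{equation}\label{pos}
\frac{|m(t)|^2}{2\rho^s|\cO|}\le\frac12\int_\cO\big(\rho^s|u^1|^2+Ae(u^0):e(u^0)\big)\,dy+\int_0^tm'\cdot b\,ds.
\end{equation}
\item[(iii)] If $\gamma<\infty$, then $\cR$ and $\cS$ map into $L^2(0,\infty)$ with norms at most $C\sqrt\gamma$, where $C$ does not depend on $\gamma$.
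\end{itemize}
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:abs} to a single particle. Thus $V=W$, $H=L^2(\cO)$ with weight $\rho^s$, $X=L^2(\cO;\R^{3\times3}_s)$ with weight $A$, and $j\psi=\psi|_\cO$, $\se\psi=e(\psi)|_\cO$, $\sd=\sd_\gamma$. Call \emph{free motion} the solution with $w^0=u^1$, $\sigma^0=e(u^0)$ and $g=0$. Let $\mathcal E$ be its initial energy and $m_0=\rho^s\int_\cO w\,dy$ its momentum. We shall show that $\|m_0'\|^2_{(0,T)}\le C_T\mathcal E$, and define $\cR u^0+\cS u^1=m_0'$.

\smallskip
\emph{Step 1: the bound for $\gamma<\infty$.} The field $\psi=\frac12\operatorname{curl}(\eta\,\xi\times y)$ lies in $W$ and equals $\xi$ in $\cO$. Testing \eqref{abs} with it gives $m_0'\cdot\xi=-((\sd U)',\sd\psi)$. Since $|\sd\psi|\le C\sqrt\gamma\,|\xi|$, \eqref{energy} yields $\|m_0'\|^2_{(0,\infty)}\le C\gamma\mathcal E$. This proves (iii).

\smallskip
\emph{Step 2: the bound for $\gamma=\infty$.} We use the multiplier of hidden regularity \cite{Lio}. As $\cO$ is only Lipschitz, we apply it through difference quotients, in the manner of Savar\'e \cite{Sav}.

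Write $a(u,\psi)=\int_\cO Ae(u):e(\psi)$ and $a(u)=a(u,u)$. The part of $\sigma^0$ orthogonal to $\se H^1_0(\cO)$ does not enter \eqref{abs}. So we may assume $w=u'$, where $u(t)\in H^1_0(\cO)$ and $\rho^s\int_\cO u''\cdot\psi+a(u,\psi)=0$ for $\psi\in H^1_0(\cO)$. By density we may take $u$ to be a finite sum of eigenmodes. Extend it by zero outside $\cO$.

Let $L_\delta=\{y\in\cO:\dist(y,\partial\cO)<\delta\}$. There is $\beta\in C_c^\infty(\R^3)$ such that $y+\delta\beta(y)\notin\cO$ for $y\in L_\delta$ and $\delta$ small. To construct it, glue large multiples of the outward vertical directions of the Lipschitz charts by a partition of unity. Then $y+\delta\beta(y)$ is reached from the boundary point nearest to $y$ by finitely many steps, each in the exterior cone of a chart.

The field $u_\delta(y)=u(y+\delta\beta(y))$ vanishes in $L_\delta$, so it belongs to $H^1_0(\cO)$. A change of variables and Korn's inequality give $a(u_\delta)\le(1+C\delta)a(u)$. Therefore
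\[
a(u_\delta-u)=a(u_\delta)-a(u)-2a(u,u_\delta-u)\le C\delta\mathcal E+2\rho^s\int_\cO u''\cdot(u_\delta-u).
\]
For a unit vector $\xi$, let $\psi_\delta=\xi\min(1,\dist(y,\partial\cO)/\delta)$. Its gradient is supported in $L_\delta$, and $a(\psi_\delta)\le C/\delta$. So
\[
\Big|\rho^s\int_\cO u''\cdot\psi_\delta\Big|^2=|a(u_\delta-u,\psi_\delta)|^2\le\frac C\delta\,a(u_\delta-u).
\]
Letting $\delta\to0$ gives $|m_0'|^2\le C\mathcal E+C\int_\cO u''\cdot(\beta\cdot\nabla)u$. Finally,
\[
\int_0^T\!\!\int_\cO u''\cdot(\beta\cdot\nabla)u=\Big[\int_\cO u'\cdot(\beta\cdot\nabla)u\Big]_0^T+\frac12\int_0^T\!\!\int_\cO|u'|^2\dv\beta\le C(1+T)\mathcal E.
\]

\smallskip
\emph{Step 3: a particle in an ambient flow $b\in L^2(0,T;\R^3)$.} Suppose that $j\Psi=Jw$, $\sigma=e(u^0)+\se\Psi$ and
\begin{equation}\label{forced}
(w+b-u^1,j\psi)+(J\sigma,\se\psi)+(\sd\Psi,\sd\psi)=0\quad\text{for all }\psi\in W.
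\end{equation}
Let $\Psi_1$ be $\Psi$ minus the free motion. Then $J\Psi_1$ solves \eqref{abs} with zero initial data and $g=-b$, and its velocity is $j\Psi_1$. By \eqref{duh}, $\rho^s\int_\cO\Psi_1=-K*b$, where $K=\rho^s|\cO|I+JS$ gives the momentum of the free motions with data $(u^0,u^1)=(0,\xi)$. Differentiating, we find
\begin{equation}\label{mom}
\rho^s\int_\cO(w+b)\,dy=m_0+\rho^s|\cO|b-(K*b)'=m_0-S*b=m.
\end{equation}
If $b\in H^1$, then \eqref{forced} is \eqref{abs} with $w^0=u^1-b(0)$ and $g=-b'$. By \eqref{energy} and \eqref{mom},
\[
\frac12\frac d{dt}\big(|w+b|_H^2+|\sigma|_X^2\big)+|(\sd\Psi)'|^2=m'\cdot b.
\]
Since $|m|^2\le\rho^s|\cO|\,|w+b|^2_H$, this proves (ii).

\smallskip
\emph{Step 4: proof of (i).} Let $W^\circ=\{\psi\in W:\int_\cO\dv\psi=0\}$, which equals $W$ if $\gamma=\infty$. Step 1 applies also to $W^\circ$, and we denote the resulting maps by $\cR^\circ,\cS^\circ$. Write a bar for the mean over $x\in\Om$, and take $\Psi$ from the proof of Theorem \ref{th:main}.

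We have $\bar v=0$, since $v\in H^1_\sigma$. So by \eqref{flux} and \eqref{micro}, $\bar\Psi$ is the free motion in $W^\circ$ with the mean data $\bar u^0,\bar u^1$. Subtracting from \eqref{micro} its mean removes $\zeta$. Hence, for a.e.\ $x$, $\Psi-\bar\Psi$ solves \eqref{forced} with $b=v(\cdot,x)$ and data $\hat u^0-\bar u^0$, $\hat u^1-\bar u^1$. By \eqref{mom},
\[
\rho^s\int_\cO(\partial_t\hat u-\hat u^1)\,dy=J(\cR\hat u^0+\cS\hat u^1+h)-S*v,\qquad h=(\cR^\circ-\cR)\bar u^0+(\cS^\circ-\cS)\bar u^1.
\]
Inserting this in \eqref{macro} gives \eqref{mem}.

The difference of two solutions satisfies $\rho^lv-S*v-2\mu\dv e(Jv)+\nabla P=0$. Test with $Jv$, and use \eqref{pos} with $b=Jv(\cdot,x)$ and $u^0=u^1=0$, so that $m'=-S*v$. This gives $\|Jv(t)\|_\Om^2\le0$, which proves uniqueness.
\end{proof}

\begin{remark}[The kernels; comparison with Theorem 5.8 of \cite{CH}]\label{re:memory}
In \cite{CH} the coefficient of $\partial_tv$ is $\rho^l+2\rho^s|\cO|$, and the convolution has the opposite sign. As \eqref{mom} shows, the two terms $\rho^s|\cO|b$ cancel instead of adding. The positivity inequality changes accordingly. The term $h$ comes from the multiplier $c$.

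For $\gamma<\infty$ the memory fades, in the sense that $S\in L^2(0,\infty)$. For $\gamma=\infty$, let $\psi_n$ be an $L^2$-orthonormal basis of Dirichlet eigenmodes with frequencies $\omega_n$, and let $\xi_n=\int_\cO\psi_n$. Then
\[
K(t)=\rho^s\sum_n\cos(\omega_nt)\,\xi_n\otimes\xi_n,\qquad(\cS\psi_n)(t)=-\rho^s\omega_n\sin(\omega_nt)\,\xi_n.
\]
The series converges absolutely. So the primitive $K$ of $S$ is almost periodic and not constant, and the memory persists.

Nonzero constants do not lie in $H^1_0(\cO)$, so $\sum_n\omega_n^2|\xi_n|^2=\infty$. By Parseval's identity, $\cS$ is then not given by a kernel in $L^2(0,T;L^2(\cO))$, as the notation of \cite{CH} suggests. For every $\gamma$ we therefore claim only that $\cR$ and $\cS$ are bounded operators into $L^2$ in time, which is also what the estimates of \cite{CH} concern. The convolution kernel $S$ itself is a locally square integrable function.
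\end{remark}

\end{document}
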